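\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Compact intersections of dual orbits in $G^\mathbb C$-flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\C}{\mathbb C}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\fr}{\mathfrak}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\begin{document}
\maketitle

\begin{abstract}
Let $\gamma$ be an orbit of a simple real form $G$ in a $G^\C$-flag manifold and let $\kappa$ be the dual $K^\C$-orbit. The identity component of the set of $g\in G^\C$ for which $g(\kappa)\cap\gamma$ is non-empty and compact is known. We determine the whole set, for every $G$ and every orbit. It is the product of the Akhiezer--Gindikin domain and the stabilizer of $\kappa$, except for an explicit list of orbits of Hermitian groups, where one or two further components occur. Outside this list, the translates of $\kappa$ which meet $\gamma$ in a non-empty compact set therefore form a connected family.
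\end{abstract}

\setcounter{section}{-1}
\section{Introduction and Notation}

Let $G$ be a connected non-compact simple Lie group, realized as a real form of a simply connected complex group $G^\C$, and let $Z=G^\C/P$ be a flag manifold. For semisimple groups all sets considered below are products over the simple factors. Fix a Cartan involution $\theta$, with Cartan decomposition $\fr g=\fr k+\fr p$, and an Iwasawa decomposition $G=KAN$.

A $G$-orbit $\gamma$ and a $K^\C$-orbit $\kappa$ in $Z$ are \emph{dual} if $M:=\kappa\cap\gamma$ is non-empty and compact. We use the following facts (\cite{M1}, \cite{M2}, \cite{MUV}, \cite{BL}). Duality is a bijection between the two finite sets of orbits. Dual orbits meet transversally, and $M$ is a single $K$-orbit and a deformation retract of $\gamma$. It contains a point fixed by a $\theta$-stable Cartan subalgebra of $\fr g$. Finally, if $\kappa$ meets the $G$-orbit dual to $\kappa'$, then $\kappa'\subset\cl(\kappa)$.

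For a dual pair, Gindikin and Matsuki \cite{GM1} introduced the set
\[
C\{\gamma\}:=\{g\in G^\C: g(\kappa)\cap\gamma\text{ is non-empty and compact}\}.
\]
It is invariant under $G$ on the left and under the stabilizer $G^\C_\kappa$ of $\kappa$ on the right. If $\gamma$ is open, the condition says that the compact manifold $g(\kappa)$ lies in $\gamma$. Huckleberry and Ntatin \cite{HN} define the cycle space of $\gamma$ as the identity component of the interior of $C\{\gamma\}$. Here we take neither an interior nor a component. Our first result, proved in \S\ref{trans}, is that compactness alone forces good intersection behavior.

\begin{prop}\label{cycles}
For every $g\in C\{\gamma\}$ we have $g(\cl(\kappa))\cap\cl(\gamma)=g(\kappa)\cap\gamma$, and this intersection is transversal and connected. The set $C\{\gamma\}$ is open.
\end{prop}

Let $\Phi$ be the system of roots of $\fr a$ and put
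\[
\omega_{AG}=\{\eta\in\fr a:|\beta(\eta)|<\pi/2\text{ for all }\beta\in\Phi\},\qquad
\D=G\exp(i\omega_{AG})K^\C .
\]
Then $\Omega_{AG}=\D/K^\C$ is the contractible domain of Akhiezer and Gindikin \cite{AG}. The normalizer $\N$ of $K^\C$ in $G^\C$ is a finite extension of $K^\C$.

If $G$ is Hermitian, write $\fr p^\C=\fr p_+\oplus\fr p_-$, $P_\pm=K^\C\exp\fr p_\pm$ and $X_\pm=G^\C/P_\pm$. Let $o_\pm\in X_\pm$ be the base points and $\B_\pm=Go_\pm$ the bounded symmetric domains. Call $v\in\fr p_\pm$ \emph{small} if all its singular values are $<1$, and \emph{large} if all are $>1$ (see \S\ref{herm}). The point $\exp(v)o_\mp$ lies in $\B_\mp$ exactly when $v$ is small, and it lies in a second open orbit $\B^*_\mp$ exactly when $v$ is large \cite{W}. By \cite{BHH} and \cite[Prop.~2.2]{GM1},
\begin{equation}\label{product}
\D=\{g: go_+\in\B_+,\ go_-\in\B_-\}.
\end{equation}
We define two further connected open sets by
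\[
E_\pm:=\{g: go_\pm\in\B_\pm,\ go_\mp\in\B^*_\mp\}=G\exp(\{v\in\fr p_\pm\text{ large}\})K^\C .
\]
Every $P_\pm$-orbit in $Z$ contains exactly one closed $K^\C$-orbit. Let $\kappa_\pm$ be the one in $P_\pm\kappa$. We call $\kappa$ \emph{$\pm$-exceptional} if it is not closed, $\cl(\kappa)$ is $P_\pm$-invariant, and one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa_\pm$ is a point;
\item[(b)] $\fr g=\fr{su}(p,q)$ with $p\ge q$, and the factor $SU(p)$ of $K$ (either factor if $p=q$) acts trivially on $\kappa_\pm$;
\item[(c)] $\fr g=\fr{so}^*(2n)$ with $n$ even, and $\kappa_\pm$ is the space of lines or of hyperplanes in $\C^n$;
\item[(d)] $\fr g=\fr{so}(2,2n)$, and $\kappa_\pm$ is a family of maximal isotropic subspaces of $\C^{2n}$.
\end{enumerate}
We will see that (a)--(d) are exactly the cases where the $K^\C$-isotropy group of a generic element of $\fr p_\pm$ is transitive on $\kappa_\pm$. A non-Hermitian group has no exceptional orbits. Our main result is the following.

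\begin{thm}\label{main}
Let $(\gamma,\kappa)$ be a dual pair. If $\kappa$ is not exceptional, then
\[
C\{\gamma\}=\D\cdot G^\C_\kappa .
\]
Otherwise $C\{\gamma\}$ is the disjoint union of $\D\cdot G^\C_\kappa$ and the sets $E_\epsilon$, where $\epsilon$ runs over the signs for which $\kappa$ is $\epsilon$-exceptional.
\end{thm}

The subalgebras containing $\fr k^\C$ correspond to submodules of $\fr p^\C$. Hence $K^\C\subset G^\C_\kappa\subset\N$, unless $\kappa=Z$ or $\kappa$ is of \emph{holomorphic type}, that is, a closed orbit with stabilizer $P_\pm$.

\begin{cor}\label{conn}
\begin{enumerate}
\item Suppose that $\kappa\ne Z$ is not exceptional. The set of all translates of $\kappa$ which meet $\gamma$ in a non-empty compact set is connected. It is biholomorphic to $\B_\pm$ if $\kappa$ is of holomorphic type, and to $\Omega_{AG}$ otherwise.
\item The intersection of the sets $C\{\gamma\}$, over all orbits in all flag manifolds of $G^\C$, is the product of $\D$ and the center of $G^\C$.
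\end{enumerate}
\end{cor}

Two examples show what is involved. Let $G=SL_n(\mathbb R)$, $n\geq3$, and let $\gamma$ be the complement of the real points in $\mathbb P^{n-1}$. The theorem then says that a non-degenerate complex quadratic form without real zeros has a multiple with positive definite real part. This is the theorem of Finsler and Calabi \cite{C}. Next let $G=SU(p,q)$, $p>q$, and let $\gamma$ be the set of null lines in $\C^p\oplus\C^q$. Then $g\in C\{\gamma\}$ if and only if $g(\C^p)$ and $g(\C^q)$ are definite. The exceptional component consists of those $g$ for which both are positive.

The identity component of $C\{\gamma\}$ is well understood. Gindikin and Matsuki conjectured that it equals $\D$ whenever $\kappa\neq Z$ is not of holomorphic type. The inclusion
\begin{equation}\label{lower}
\D\subset C\{\gamma\}\quad\text{for every dual pair}
\end{equation}
follows from \cite{H} and \cite[Props.~8.1 and 8.3]{GM1}, and we use it below. The opposite inclusion for the identity component is due to Barchini \cite{B} for the closed orbit in the full flag manifold, and to Wolf--Zierau \cite{WZ} and Fels--Huckleberry \cite{FH} for open orbits. Non-open orbits of non-Hermitian groups are the subject of \cite{HN}. Matsuki proved the conjecture in full in \cite{M3}, \cite{M4} and \cite{M5}.

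These arguments examine the boundary of $\D$ and do not control other components. Many classical examples are computed in \cite{GM1}, but we know of no earlier general description of the whole set. Part 2 of Corollary~\ref{conn} is Conjecture~1.3 of \cite{GM1}. It was verified there for classical and Hermitian groups, and its version for identity components follows from \cite{B} and \cite{H}.

Our proof uses the Schubert slices of Huckleberry and Wolf \cite{HW} and the counting of intersection points from \cite{HN}. An irreducibility argument replaces deformation from the base cycle. The main new step is Theorem~\ref{argument}, where we minimize the argument of a complex discriminant. For a pair of real quadratic forms this idea is Milnor's (see \cite{Gr}).

\section{Schubert slices}

Fix a Borel subgroup $B$ of $G^\C$ containing $AN$. It lies in the complexified minimal parabolic subgroup, and $BK^\C=N^\C A^\C K^\C$ is Zariski open in $G^\C$. Since $\fr b+\fr k^\C=\fr g^\C$, every $B$-orbit in $Z$ is transversal to every $K^\C$-orbit.

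Let $c=\operatorname{codim}_\C\kappa$, and let $\mathcal S_\kappa$ be the set of $c$-dimensional $B$-Schubert varieties which meet $\cl(\kappa)$. It is non-empty because the Schubert classes generate the homology of $Z$. For $S\in\mathcal S_\kappa$ write $S=O\,\dot\cup\,Y$, where $O\cong\C^c$ is the open $B$-orbit. The next result is from \cite{HW} and \cite{HN}, and we recall the proof.

\begin{prop}\label{slices}
\begin{enumerate}
\item Every $B$-orbit which meets $\gamma$ has dimension at least $c$.
\item For $S\in\mathcal S_\kappa$, the intersection $S\cap\cl(\kappa)$ is transversal and consists of finitely many points $z_1,\dots,z_d$ of $O\cap M$.
\item $S\cap\gamma$ is the disjoint union of the \emph{slices} $\Sigma_i=ANz_i$. Each slice is open in $O$ and closed in $\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
For $z\in M$ we have $T_z\gamma=T_z(ANz)+T_zM$, so $T_z(ANz)+T_z\kappa=T_zZ$. Thus $\dim_{\mathbb R}ANz\ge2c$. Since $\gamma=AN\cdot M$, this proves 1.

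By transversality of the orbits, $S\cap\cl(\kappa)=O\cap\kappa$ is finite. Suppose one of its points lay in the $G$-orbit dual to some $\kappa'\neq\kappa$. Then $\kappa'\subset\bd(\kappa)$ would have codimension $>c$, contrary to 1. This proves 2.

Every $AN$-orbit in $S\cap\gamma$ meets $M$ and is therefore one of the $\Sigma_i$. These are open in $O$ by the dimension estimate, hence closed in $S\cap\gamma$ and in $\gamma$. To see that they are distinct, let $z=z_i$. From $\dim\Sigma_i=\dim\gamma-\dim M$ we see that $K_z(AN)_z$ is open and closed in $G_z$. As $M$ is a deformation retract of $\gamma$, the space $G_z/K_z$ is connected, so $G_z=K_z(AN)_z$. If $z_j=anz=kz$, then $k^{-1}an\in G_z$. Uniqueness of the Iwasawa decomposition gives $k\in K_z$, that is, $z_j=z$.
\end{proof}

\section{Transversality of compact intersections}\label{trans}

Fix $S\in\mathcal S_\kappa$. For $g=bk\in BK^\C$ the intersection $g(\cl(\kappa))\cap S=b(\cl(\kappa)\cap S)$ consists of $d$ transversal points of $O$. Every other intersection is a limit of these.

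\begin{lem}\label{limit}
If $z\in g(\cl(\kappa))\cap S$, then there are $g_n\to g$ in $BK^\C$ and $z_n\in g_n(\cl(\kappa))\cap S$ with $z_n\to z$.
\end{lem}

\begin{proof}
The preimages $\tilde S$ and $\tilde\kappa$ of $S$ and $\cl(\kappa)$ in $G^\C$ are irreducible, because $P$ is connected. The variety $\{(g,z)\in G^\C\times S:z\in g(\cl(\kappa))\}$ is the image of $\tilde S\times\tilde\kappa$ under $(x,y)\mapsto(xy^{-1},xP)$, so it is irreducible. Its part over $BK^\C$ is non-empty and Zariski open, hence dense in the classical topology.
\end{proof}

\begin{lem}\label{one}
If $g\in C\{\gamma\}$, then $g(\cl(\kappa))\cap S$ consists of exactly one point in each slice $\Sigma_i$. These points lie in $g(\kappa)$, and the intersection is transversal.
\end{lem}

\begin{proof}
For $h\in G$ the set $g(\kappa)\cap h\Sigma_i$ is compact, since $h\Sigma_i$ is closed in $\gamma$. It is locally analytic in $hO\cong\C^c$, so it is finite.

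Consider the set of $h\in G$ for which it is non-empty. This set is non-empty because $G$ is transitive on $\gamma$. It is closed because $g(\kappa)\cap\gamma$ is compact. It is open because an isolated intersection point of complex submanifolds of complementary dimensions persists under small perturbations. So it is all of $G$, and $g(\kappa)$ meets every $\Sigma_i$.

We have found at least $d$ isolated points of $g(\cl(\kappa))\cap S$. When $g$ is moved slightly into $BK^\C$, a point of multiplicity $\mu$ splits into $\mu$ points, and only $d$ points are available. Thus each slice contains one point, of multiplicity one. Moreover, for $g'\in BK^\C$ near $g$, all of $g'(\cl(\kappa))\cap S$ is near these $d$ points. By Lemma~\ref{limit} there is no further point.
\end{proof}

\noindent\emph{Proof of Proposition~\ref{cycles}.}
Since $\gamma=K\Sigma_1$, we have $\cl(\gamma)\subset KS$. Lemma~\ref{one}, applied to $k^{-1}g$ for $k\in K$, gives the equality of the two intersections and their transversality. The map $k\mapsto g(\kappa)\cap k\Sigma_1$ is continuous from $K$ onto $g(\kappa)\cap\gamma$, which is therefore connected. Finally, the conditions $g(\cl(\kappa))\cap\bd(\gamma)=\emptyset$ and $g(\bd(\kappa))\cap\cl(\gamma)=\emptyset$ are open, and a transversal intersection point persists. \hfill$\square$

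\medskip
By an \emph{invariant hypersurface} we mean a non-empty algebraic subset of $G^\C$ of pure codimension one which is left $B$-invariant and right $K^\C$-invariant. Put
\[
H_S=\{g\in G^\C:g(\cl(\kappa))\cap Y\ne\emptyset\}.
\]
The first paragraph of the next proof is a form of the trace method of \cite{BK}.

\begin{prop}\label{incidence}
If $\kappa$ is not open, then $H_S$ is an invariant hypersurface and $C\{\gamma\}\cap GH_S=\emptyset$. If $\kappa\ne Z$ is open, there is also an invariant hypersurface $H$ with $C\{\gamma\}\cap GH=\emptyset$.
\end{prop}

\begin{proof}
If $\kappa$ is not open, then $Y\neq\emptyset$. So $H_S$ is non-empty, and it is algebraic, invariant and disjoint from $BK^\C$. Fix a coordinate function on $O$. The elementary symmetric functions of its values on $g(\cl(\kappa))\cap S$ are holomorphic on $BK^\C$. They are locally bounded at every point outside $H_S$, so they extend to $G^\C\setminus H_S$. If $H_S$ had codimension at least two at a point $g_0$, they would be bounded near $g_0$, for every coordinate. This contradicts Lemma~\ref{limit}, applied to a point of $g_0(\cl(\kappa))\cap Y$. Thus $H_S$ has pure codimension one. By Lemma~\ref{one} it misses the $G$-invariant set $C\{\gamma\}$.

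Now let $\kappa\ne Z$ be open. Since $\gamma$ is connected, $g\in C\{\gamma\}$ means that $\gamma\subset g(\kappa)$. Choose a non-open $K^\C$-orbit $\kappa'$ of maximal dimension and $S'=O'\,\dot\cup\,Y'\in\mathcal S_{\kappa'}$. By Proposition~\ref{slices}(1), $Y'$ meets no $G$-orbit whose dual is not open. Hence $Y'\subset\gamma\subset g(\kappa)$, and $Y'$ misses $g(\cl(\kappa'))$. So we can take $H=H_{S'}$, formed with $\kappa'$.
\end{proof}

\section{Description of the sets $C\{\gamma\}$}

\subsection{Minimizing the argument}

Let $\langle\,,\rangle$ be the Killing form of $\fr g^\C$. The complex quadratic form $q(X)=-\langle X,\theta X\rangle$ is $K^\C$-invariant and is positive definite on $\fr g$. Let $\fr q=\fr l\oplus\fr u$ be a standard parabolic subalgebra of $\fr g$, with connected groups $Q=LU$. Define $f(g)$ to be the discriminant of $X\mapsto q(\Ad(g)^{-1}X)$ in a $q$-orthonormal basis of $\fr u$. Then $f>0$ on $G$, and
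\begin{equation}\label{eigen}
f(pgk)=\det(\Ad(p)|\fr u^\C)^{-2}f(g)\qquad(p\in Q^\C,\ k\in K^\C).
\end{equation}

We have $\{f\neq0\}=Q^\C K^\C$. Indeed, an element of $\fr u^\C\cap\Ad(g)\fr p^\C$ lies in the radical of the above form. If $f(g)\ne0$, this intersection is zero, and passing to orthogonal complements gives $\fr q^\C+\Ad(g)\fr k^\C=\fr g^\C$. So $g$ lies in the unique open double coset.

For a simple root $\alpha\in\Phi$, let $\xi_\alpha\in\fr a$ be the element on which $\alpha$ is $1$ and the other simple roots vanish. It defines a maximal parabolic subgroup $Q_\alpha$, and we write $f_\alpha$ for the associated function. Put
\[
F=\{a\in\exp(i\fr a):\Ad(a)^2=1\}.
\]
These elements commute with $\theta$ in the adjoint group, so $F\subset\N$. In the next theorem $G^\C$ need not be simply connected.

\begin{thm}\label{argument}
Let $g\in G^\C$. Suppose that the function $h\mapsto f_\alpha(hg)$ on $G$ has no zeros and has a continuous argument. Then $g\in G\exp(i\omega_{AG})FK^\C\subset\D\N$.
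\end{thm}

\begin{proof}
We use induction on the real rank and omit the index $\alpha$. By \eqref{eigen}, the argument is unchanged when $h$ is multiplied on the left by an element of $Q\supset AN$. It therefore attains its minimum. Replacing $g$ by some $hg$, we may assume that the minimum is at $h=e$, and we then call $g$ \emph{minimal}. Minimality is preserved by $Q$ on the left and by $K^\C$ on the right. The character $\lambda=\operatorname{tr}(\operatorname{ad}(\cdot)|\fr u^\C)$ of $\fr q^\C$ equals $b\langle\xi,\cdot\rangle$ with $b>0$.

\smallskip
\emph{Step 1: we may assume $g\in L^\C$.} Write $g=ulk$ with $u\in U^\C$, $l\in L^\C$ and $k\in K^\C$. We claim that
\[
\tfrac{d}{dt}\big|_{t=0}\log f(\exp(tX)g)=-2b\langle\Ad(u)\xi,X\rangle\qquad(X\in\fr g^\C).
\]
On $\fr q^\C$ this follows from \eqref{eigen}, since $\Ad(u)\xi-\xi\in\fr u^\C$. On $\Ad(g)\fr k^\C$ both sides vanish. These two subspaces span $\fr g^\C$, which proves the claim.

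By minimality the derivative is real for $X\in\fr g$, so $\Ad(u)\xi\in\fr g$. The map $u\mapsto\Ad(u)\xi$ is a bijection $U^\C\to\xi+\fr u^\C$ which takes $U$ onto $\xi+\fr u$. Hence $u\in U$, and we may replace $g$ by $l$.

\smallskip
\emph{Step 2: a rank one formula.} Let $\Psi=\{\beta\in\Phi:\beta(\xi)>0\}$. For $\beta\in\Psi$ choose $X\in\fr g_{-\beta}$ so that $(-\theta X,\beta^\vee,X)$ is an $\fr{sl}_2$-triple. Put $m=\lambda(\beta^\vee)$, a positive integer, and
\[
w_\beta(g)=q(\Ad(g)^{-1}X)/q(X).
\]
We claim that if $g\in A^\C$, or if $\beta=\alpha$ and $g\in L^\C$, then
\begin{equation}\label{rankone}
f(\exp(tX)g)=f(g)\,(1+t^2w_\beta(g))^m .
\end{equation}
In $SL_2(\C)$ the matrix $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ has the Iwasawa component $\operatorname{diag}(s,s^{-1})$ with $s^{-2}=1+t^2$. This gives \eqref{rankone} for $g=e$ and all complex $t$. For $a\in A^\C$ it follows from $\exp(tX)a=a\exp(ta^\beta X)$ and $w_\beta(a)=a^{2\beta}$. If $\beta=\alpha$, then $X$ commutes with $N^\C\cap L^\C$. Both sides are then invariant under this group on the left and under $K^\C$ on the right, and the claim follows by density.

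For minimal $g$ as in \eqref{rankone} we deduce that
\begin{equation}\label{half}
w_\beta(g)\neq0\quad\text{and}\quad\arg w_\beta(g)\in[0,\pi).
\end{equation}
Indeed, $w_\beta(g)$ is not negative real, since \eqref{rankone} has no real zero. The function $|f(hg)|/f(h)$ on $G$ is positive and left $AN$-invariant, so it is bounded away from zero. Letting $t\to\infty$ gives $w_\beta(g)\ne0$. Finally, minimality gives $\operatorname{Im}w_\beta(g)\ge0$.

\smallskip
\emph{Step 3: we may assume $g\in\exp(i\fr a)$.} Let $L_1,\dots,L_s$ be the non-compact simple factors of $L$. They correspond to the components of the Dynkin diagram of $\Phi$ with $\alpha$ removed, and the $j$-th component contains exactly one neighbor $\alpha_j$ of $\alpha$. Modulo $K^\C$ we have $g=ag_1\cdots g_s$ with $a\in\exp(\C\xi)$ and $g_j\in L_j^\C$. If $s=0$ there is nothing to prove.

Let $f_j$ be the function associated with $(L_j,\alpha_j)$. On the open Iwasawa cell of $L^\C$ we have $w_\alpha(na'k)=(a')^{2\alpha}$. This has two consequences. First, $w_\alpha(g)=a^{2\alpha}\prod_jw_\alpha(g_j)$. Second, a positive power of $w_\alpha|L_j^\C$ equals a positive power of $f_j$, because the restriction of $-\alpha$ to $\fr a\cap\fr l_j$ is a positive multiple of the fundamental weight of $\alpha_j$.

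For $h\in L_j$ the element $hg$ is again minimal. By \eqref{half}, the function $h\mapsto w_\alpha(hg)$ on $L_j$ has no zeros and has a continuous argument. The same is therefore true of $h\mapsto f_j(hg_j)$. By induction $g_j\in L_jA^\C K^\C$, with all three factors in $L_j^\C$. As the groups $L_j^\C$ commute, $g\in L\exp(i\fr a)K^\C$.

\smallskip
\emph{Step 4: the position of $g=\exp(i\eta)$.} By \eqref{half}, the number $e^{2i\beta(\eta)}$ has argument in $[0,\pi)$ for every $\beta\in\Psi$. The set $\Psi$ spans $\fr a^*$, since it contains the sum of the simple roots along every path in the diagram which starts at $\alpha$. Thus a root $\delta$ with $\delta(\xi)=0$ is not orthogonal to some $\mu\in\Psi$, and one of $\mu\pm\delta$ lies in $\Psi$. So $\delta$ is a difference of two elements of $\Psi$, and $e^{2i\delta(\eta)}\neq-1$.

For every $\beta\in\Phi$ we can now define $t(\beta)\in(-\pi,\pi)$ as the argument of $e^{2i\beta(\eta)}$. This function is odd, and
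\begin{equation}\label{add}
t(\mu-\mu')=t(\mu)-t(\mu')\qquad\text{if }\mu,\mu'\in\Psi\text{ and }\mu-\mu'\in\Phi .
\end{equation}
We claim that $t(\beta_1)+t(\beta_2)+t(\beta_3)=0$ whenever three roots have sum zero. If they do not all vanish on $\xi$, then one is in $\Psi$ and another is in $-\Psi$, and the claim is \eqref{add}. Otherwise choose $\mu\in\Psi$ not orthogonal to all three. After renumbering, $\langle\mu,\beta_1\rangle>0>\langle\mu,\beta_2\rangle$. Then $\mu$, $\mu-\beta_1$ and $\mu+\beta_2$ lie in $\Psi$. Their cyclic differences are $\beta_1,\beta_2,\beta_3$, and \eqref{add} gives the claim.

By induction on the height of a root, there is $\eta'\in\fr a$ with $t(\beta)=2\beta(\eta')$ for all $\beta\in\Phi$. Then $\eta'\in\omega_{AG}$ and $\exp(i(\eta-\eta'))\in F$.
\end{proof}

\subsection{Invariant hypersurfaces}

Let $r$ be the real rank of $G$. If $G$ is Hermitian, let $H_\pm\subset G^\C$ be the preimage of the unique $B$-Schubert divisor in $X_\pm$. In that case $\Phi$ is of type $C_r$ (\emph{tube type}) or $BC_r$. Exactly one simple root $\alpha_*$ is proportional to a longest root. That longest root has multiplicity one and defines a subgroup $\Gamma\subset G$ locally isomorphic to $SL_2(\mathbb R)$. The circle $\Gamma\cap K$ is not contained in $[K,K]$. For these facts see \cite{W}.

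\begin{prop}\label{hyper}
Let $H$ be an irreducible invariant hypersurface, different from $H_\pm$ if $G$ is Hermitian. Then $G^\C\setminus GH\subset\D\N$.
\end{prop}

\begin{proof}
The function $f$ of the minimal parabolic subgroup vanishes exactly on $G^\C\setminus BK^\C$. Comparing weights in \eqref{eigen}, a power of it is a product of positive powers of the $f_\alpha$. So the irreducible invariant hypersurfaces are the components of the $r$ non-empty sets $\{f_\alpha=0\}$. A component of $\{f_\alpha=0\}$ is $Q_\alpha^\C$-invariant, and two different groups $Q^\C_\alpha$ generate $G^\C$. Hence no two of these sets have a common component.

The ring $\C[G^\C]$ is factorial and its units are constant. So every component has an irreducible equation, which is a $B\times K^\C$-eigenfunction. Since $N^\C A^\C K^\C$ is dense, the $A^\C\times K^\C$-weights of these equations are linearly independent. There are therefore at most $r$ components in the non-Hermitian case, and at most $r+1$ in the Hermitian case.

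In the non-Hermitian case it follows that $H=\{f_\alpha=0\}$ for some $\alpha$. If $g\notin GH$, then $h\mapsto f_\alpha(hg)$ has no zeros on $G$. It has a continuous argument because $\pi_1(G)$ is finite, so Theorem~\ref{argument} applies.

Let $G$ be Hermitian. If $\alpha\ne\alpha_*$, then $\Gamma$ lies in the commutator group of $Q_\alpha$. Thus the equation of a component of $\{f_\alpha=0\}$ is constant on $\Gamma$. The equation of $H_\pm$ is not, because it restricts on $K$ to a multiple of a non-trivial character. So the two distinct hypersurfaces $H_\pm$ lie in $\{f_{\alpha_*}=0\}$. The count now shows that $H=\{f_\alpha=0\}$ for some $\alpha\ne\alpha_*$. For $g\notin GH$, the function $h\mapsto f_\alpha(hg)$ is constant on the loop $\Gamma\cap K$, which generates $\pi_1(G)\otimes\mathbb Q$. It therefore has a continuous argument, and Theorem~\ref{argument} applies again.
\end{proof}

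\subsection{The Hermitian case}\label{herm}

In this subsection $G$ is Hermitian. We state the results for the sign $+$, the other sign being symmetric.

The groups $P_+$ and $P_-$ are conjugate exactly in the tube case. In that case put $\tau=\exp(i\pi\xi_{\alpha_*})\in F$. This element normalizes $G$ and $K^\C$, interchanges $P_+$ and $P_-$, and interchanges $\B_\pm$ and $\B^*_\pm$. Consequently
\begin{equation}\label{tau}
\tau\D=\D\tau=\{g:go_+\in\B_+^*,\ go_-\in\B^*_-\},\qquad\tau E_+=E_- .
\end{equation}
Since $P_+\cap P_-=K^\C$, we have $\N=K^\C\cup\tau K^\C$ in the tube case and $\N=K^\C$ otherwise.

\begin{lem}\label{sign}
\begin{enumerate}
\item If $g\notin GH_+$, then $go_+\in\B_+$, or $G$ is of tube type and $go_+\in\B_+^*$.
\item If $\kappa$ is not open, $H_+\subset H_S$ and $g\in C\{\gamma\}$, then $go_+\in\B_+$.
\item If $\kappa$ is not open and $H_S=H_+$, then $\cl(\kappa)$ is $P_+$-invariant.
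\end{enumerate}
\end{lem}

\begin{proof}
1. By Proposition~\ref{slices}, a $G$-orbit in $X_+$ whose dual has positive dimension meets a non-open $B$-orbit, and hence the Schubert divisor. So $go_+$ lies in the $G$-orbit of a $K^\C$-fixed point. These points are $o_+$ and, in the tube case, $\tau o_+$.

2. By 1, we only have to exclude $go_+\in\B^*_+$ in the tube case. Moving $g$ by $G$, suppose that $go_+=\tau o_+$. Here $R=\Gamma^\C B$ is a parabolic subgroup with $R/B\cong\mathbb P^1$.

Identify the curve $\Gamma^\C o_+$ with the Riemann sphere so that $\Gamma$ acts by real M\"obius maps, $\Gamma^\C\cap B$ fixes $\infty$, and $o_+=i$. The Schubert divisor is ample and misses $Bo_+$, so it meets this curve exactly in $\infty$. Identify $R/B$ with the same sphere by $pB\mapsto p(\infty)$, $p\in\Gamma^\C$. Then for $p\in R$,
\begin{equation}\label{pi}
e\in pH_+\iff pB=i .
\end{equation}
On $R/B$ the group $AN$ preserves the upper half-plane, while $\tau\in B$ acts by $x\mapsto-x$.

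The component $H_+$ of $H_S$ equals $\{g':g'(\cl(\kappa))\cap Y'\ne\emptyset\}$ for some Schubert variety $Y'\subset Y$. As in \cite{GM2}, consider the Schubert variety $S'=RY'$. It has dimension at most $c$, and it meets $\cl(\kappa)$ by \eqref{pi}. So $S'\in\mathcal S_\kappa$. By Lemma~\ref{one}, $g(\kappa)$ contains a point $bz$ with $b\in AN$ and $z\in\kappa\cap S'$. Choose $p\in R$ with $z\in pY'$. Then $e\in pH_+$ and $g\in bpH_+$, and the latter gives $\tau\in bpH_+$. By \eqref{pi}, $pB=i$ and $\tau^{-1}b(i)=i$, which is impossible.

3. This argument is taken from the note at the end of \cite{HN}. If the claim fails, then $\cl(P_+\kappa)$ has larger dimension than $\kappa$. Its intersection with $S$ is then compact and of positive dimension, so it contains a point $y\in Y$. Write $y=\lim p_nz_n$ with $p_n\in P_+$ and $z_n\in\kappa$, and choose $g_n\to e$ with $g_np_nz_n=y$. Then $g_np_n\in H_+$. Hence $g_n\in H_+$ and $e\in H_+$, a contradiction.
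\end{proof}

For the last step we regard $\fr p_+$ as a Jordan triple system (\cite{L}, \cite{FK}). Every $v\in\fr p_+$ can be written as $\sum_{j=1}^rt_j\varepsilon_j$, where $\varepsilon_1,\dots,\varepsilon_r$ is a frame of orthogonal primitive tripotents. The numbers $t_j\ge0$ are the singular values of $v$, the largest is its spectral norm, and the number of non-zero ones is its rank. The group $K$ is transitive on ordered frames, and $K^\C$ is transitive on the elements of a given rank. Normalized root vectors of strongly orthogonal roots in $\fr p_+$ are orthogonal tripotents.

\begin{lem}\label{jordan}
Let $V$ be a simple positive Hermitian Jordan triple system of rank $s$, and let $v\in V$.
\begin{enumerate}
\item If $v-u$ has rank $s$ for every maximal tripotent $u$, then $v$ is small or large.
\item If $v$ is large, then $v-u$ has rank $s$ for every tripotent $u$.
\end{enumerate}
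\end{lem}

\begin{proof}
Write $v=\sum t_j\varepsilon_j$ and $\varepsilon=\sum\varepsilon_j$. The Peirce $2$-space of $\varepsilon$ is the complexification of a simple Euclidean Jordan algebra $J$ which contains the frame.

1. Taking $u=\varepsilon$ shows that no $t_j$ equals $1$. Suppose that $t_1>1>t_2$. The identity component of $\operatorname{Aut}(J)$ is transitive on ordered frames. So there is a path of maximal tripotents $u\in J$ from $2\varepsilon_1-\varepsilon$ to $2\varepsilon_2-\varepsilon$. The real number $\det(v-u)$ is positive at the start and negative at the end. Where it vanishes, $v-u$ has rank $<s$.

2. The Peirce projection onto $J^\C$ increases neither rank nor spectral norm. Let $u'$ be the image of $u$, and let $\mathcal P$ be the quadratic representation of $J^\C$. Then $v-u'=\mathcal P(v^{1/2})(\varepsilon-\mathcal P(v^{-1/2})u')$. This is invertible, because $\mathcal P(v^{-1/2})u'$ has norm $<1$.
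\end{proof}

\begin{prop}\label{fiber}
Suppose that $\kappa$ is not closed and that $\cl(\kappa)$ is $P_+$-invariant. Then $\{g\in C\{\gamma\}:go_+\in\B_+\}$ equals $\D\cup E_+$ if $\kappa$ is $+$-exceptional, and equals $\D$ otherwise.
\end{prop}

\begin{proof}
Modulo $G$ and $K^\C$ we may assume $g=\exp v$ with $v\in\fr p_+$. By Proposition~\ref{cycles}, $g(\kappa)\cap\gamma$ is an open subset of the connected set $\cl(\kappa)\cap\gamma=M$. Hence $g\in C\{\gamma\}$ if and only if
\begin{equation}\label{star}
\exp(-v)M\subset\kappa .
\end{equation}
This condition is $K$-invariant. It holds for small $v$ by \eqref{product} and \eqref{lower}.

\smallskip
\emph{Step 1: a point of $M$.} Let $T$ be a maximal torus of $K$. Every $\theta$-stable Cartan subalgebra is $K$-conjugate to a Cayley transform of $\fr t$ along strongly orthogonal roots of $\fr p_+$. So $M$ contains the corresponding Cayley transform of a $T$-fixed point. Each of the commuting root subgroups $SL_2$ either fixes that point or moves it in a projective line, where its Cayley transform takes the poles to the equator. It follows that $M$ contains a point $\exp(u)z$, where $z$ is $T$-fixed and $u\in\fr p_+$ is a sum of normalized root vectors of strongly orthogonal roots. In particular, $u$ is a tripotent and $\kappa_+=K^\C z$.

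The isotropy algebra $\fr g^\C_z$ is the sum of the non-negative eigenspaces of some $\zeta\in i\fr t$. The orbit $P_+z$ is a $K^\C$-homogeneous vector bundle over $\kappa_+$ with fiber $W=\fr p_+/(\fr p_+\cap\fr g^\C_z)$, and $\kappa$ is open in it. Therefore $\exp(v')z\in\kappa$ if and only if the image of $v'\in\fr p_+$ lies in the open $K^\C_z$-orbit in $W$. Since $\kappa$ is not closed, $W\neq0$.

Let $V$ be the lowest eigenspace of $\zeta$ in $\fr p_+$, and let $\pr:\fr p_+\to V$ be the projection along the other eigenspaces. It factors through $W$, and it is equivariant when $K^\C_z$ acts on $V$ through its Levi factor. After adding a central element of $\fr k^\C$ to $\zeta$, the space $V$ is the part of $\fr p_+$ which centralizes $\zeta$. It is irreducible under the Levi factor, so it is a simple subtriple, of rank $s$ say. The group $K_z$ is transitive on its maximal tripotents. We obtain
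\begin{equation}\label{necessary}
\exp(v')z\in\kappa\ \Longrightarrow\ \pr(v')\text{ has rank }s .
\end{equation}
In particular, the tripotent $\pr(u)$ is maximal in $V$.

\smallskip
\emph{Step 2: \eqref{star} forces $v$ to be small or large.} Apply \eqref{star} for $\Ad(k)v$, $k\in K$, to the points $\exp(\Ad(l)u)z\in M$, $l\in K_z$. By \eqref{necessary} and Lemma~\ref{jordan}(1), $\pr(\Ad(k)v)$ is small or large in $V$. As $K$ is connected, the same alternative holds for all $k$.

A frame of $V$ consisting of long root vectors extends to such a frame of $\fr p_+$, and $\pr$ annihilates the added vectors. So any $s$ of the singular values of $v$ occur as those of some $\pr(\Ad(k)v)$. Hence $v$ itself is small or large.

If $v$ is large, then $\pr(\Ad(k)v)$ has rank $s$ for all $k\in K$, and hence for all $k\in K^\C=K^\C_zK$. This means:
\begin{equation}\label{R}
\pr\text{ maps every element of rank }r\text{ to an element of rank }s.
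\end{equation}

\smallskip
\emph{Step 3: \eqref{R} implies one of (a)--(d).} If $V=\fr p_+$, then $\zeta$ is central in $\fr k^\C$ and we have (a). Suppose that $V\ne\fr p_+$.

For $\fr{su}(p,q)$ with $p\ge q$, the map $\pr$ takes a $b\times a$ block of a $p\times q$ matrix. Here $b$ and $a$ are the multiplicities of extreme eigenvalues of $\zeta$ on $\C^p$ and $\C^q$. Suppose that $a,b<p$. A matrix of rank $q$ can then have a zero column in this block (used if $a\le b$), and it can have a zero row in it (used if $a>b$). So $b=p$ or $a=q=p$, which is (b).

For $\fr{sp}(n,\mathbb R)$, the map $\pr$ restricts a quadratic form to a proper subspace. A non-degenerate form can have a degenerate restriction, so \eqref{R} fails.

For $\fr{so}^*(2n)$, $n\ge4$, there are two possibilities. The map $\pr$ may restrict a skew form to a proper subspace of dimension $a\ge2$. Then \eqref{R} holds only if $n$ is even and $a=n-1$. Or it may take the first row of the restriction to a subspace of dimension $a\le n$. Then \eqref{R} holds only if $n$ is even and $a=n$. Both cases give (c).

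For $\fr{so}(2,n)$, the space $V$ is an isotropic subspace of $\C^n$, and \eqref{R} says that $\ker\pr$ is isotropic. This forces $n=2\dim V$, which is (d).

For $\fr e_6$ and $\fr e_7$ we have $(\dim\fr p_+,r)=(16,2)$ and $(27,3)$. The space $V$ corresponds to a proper connected subdiagram containing the non-compact node. In the first case $s=1$ and $\dim V\le5$, or $s=2$ and $\dim V=8$. In the second, $s=1$ and $\dim V\le6$, or $s=2$ and $\dim V=10$. Thus $r\dim V/\dim\fr p_+<s$ in every case. The Weyl group of $K$ is transitive on the roots of $\fr p_+$. Averaging over it, we find a frame of root vectors with fewer than $s$ members in $V$. The sum of this frame violates \eqref{R}.

\smallskip
\emph{Step 4: in the cases (a)--(d), every large $v$ satisfies \eqref{star}.} In these cases the $K^\C$-isotropy group of an element of rank $r$ is transitive on $\kappa_+$. In (a) this is trivial. In (b) it induces all of $PGL_q(\C)$. In (c) it contains the symplectic group of $\C^n$. In (d) it induces $SO_{2n-1}(\C)$, which is transitive on either family of maximal isotropic subspaces.

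This transitivity is the only property used in the rest of the step, so by Steps 2 and 3 it characterizes (a)--(d). It says that $K^\C_z$ is transitive on the elements of rank $r$. These elements therefore map into the open orbit in $W$. For $k\in K$ we have
\[
\exp(-v)\,k\exp(u)z=k\exp(u-\Ad(k)^{-1}v)z .
\]
By Lemma~\ref{jordan}(2) this point lies in $\kappa$. Since $M=K\exp(u)z$, \eqref{star} follows.
\end{proof}

\subsection{Proof of the main theorem}

\noindent\emph{Proof of Theorem~\ref{main}.}
The case $\kappa=Z$ is trivial, so assume $\kappa\neq Z$. By \eqref{lower} we have $\D\cdot G^\C_\kappa\subset C\{\gamma\}$. If $\kappa$ is $\pm$-exceptional, then $E_\pm\subset C\{\gamma\}$ by Proposition~\ref{fiber}. In that case $G^\C_\kappa\subset\N$, and the sets in the theorem are disjoint by \eqref{product} and \eqref{tau}.

Conversely, let $g\in C\{\gamma\}$. Let $H$ be the hypersurface of Proposition~\ref{incidence}, with $H=H_S$ if $\kappa$ is not open. There are three cases.

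\emph{Case 1: $G$ is not Hermitian, or $H$ has a component different from $H_\pm$.} By Proposition~\ref{hyper}, $g=g'\nu$ with $g'\in\D$ and $\nu\in\N$. Now $\kappa'=\nu(\kappa)$ is a $K^\C$-orbit, with dual $\gamma'$ say, and $g'\in C\{\gamma'\}$ by \eqref{lower}. The varieties $\cl(\kappa)$ and $\cl(\kappa')$ are homologous, so $\mathcal S_\kappa=\mathcal S_{\kappa'}$. For $S$ in this set, Lemma~\ref{one} shows that the non-empty set
\[
g(\cl(\kappa))\cap S=g'(\cl(\kappa'))\cap S
\]
lies in both $\gamma$ and $\gamma'$. Hence $\kappa'=\kappa$ and $g\in\D\cdot G^\C_\kappa$.

\emph{Case 2: $H\subset H_+\cup H_-$ and $\kappa$ is not open.} If $H=H_+\cup H_-$, then $g\in\D$ by Lemma~\ref{sign}(2) and \eqref{product}. Otherwise, say $H=H_+$. By Lemma~\ref{sign}, $go_+\in\B_+$ and $\cl(\kappa)$ is $P_+$-invariant. If $\kappa$ is closed, then $g\in GP_+\subset\D\cdot G^\C_\kappa$. If it is not closed, Proposition~\ref{fiber} applies.

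\emph{Case 3: $H\subset H_+\cup H_-$ and $\kappa$ is open.} Say $H_+\subset H$. Here $\cl(\kappa)=Z$ is invariant under both groups $P_\pm$. If $go_+\in\B_+$, Proposition~\ref{fiber} applies. Otherwise Lemma~\ref{sign}(1) shows that $G$ is of tube type and $\tau^{-1}go_+\in\B_+$. Since $\tau$ normalizes $G$ and $K^\C$, it preserves the open orbit $\kappa$ and its dual $\gamma$. So $\tau^{-1}g\in C\{\gamma\}$. By Proposition~\ref{fiber} and \eqref{tau}, either $g\in\D\tau\subset\D\cdot G^\C_\kappa$, or $\kappa$ is $+$-exceptional and $g\in E_-$. In the latter case, conjugation by $\tau$ shows that $\kappa$ is also $-$-exceptional. \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary~\ref{conn}.}
1. By the theorem, the set of translates is the image of $\D$ in $G^\C/G^\C_\kappa$. For holomorphic type this image is $\B_\pm$. Otherwise it suffices to show that $\nu\in\N$ and $\D\nu\cap\D\ne\emptyset$ imply $\nu\in K^\C$. Let $\gamma_0$ be the closed $G$-orbit in $G^\C/B$. The set $C\{\gamma_0\}$ is right $\N$-invariant, and $\D$ is its identity component (\cite{B}, \cite{H}). So $\D\nu=\D$. The class of $\nu$ in $\N/K^\C$ then generates a finite group acting freely on the contractible manifold $\Omega_{AG}$, and such a group is trivial.

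2. The center acts trivially on every flag manifold, so one inclusion follows from \eqref{lower}. In the Hermitian case the two orbits $\B_\pm\subset X_\pm$ give the other inclusion by \eqref{product}. In the non-Hermitian case take a closed $K^\C$-orbit $\kappa$ in $G^\C/B$. It consists of $\theta$-stable Borel subgroups, so it is not all of $G^\C/B$. By the theorem, it suffices to show that $G^\C_\kappa$ is generated by $K^\C$ and the center.

Pass to the adjoint group, where the elements of $\N$ are fixed by $\theta$. Modulo $K^\C$, an element of $G^\C_\kappa$ lies in a $\theta$-stable Borel subgroup $B'=T'U'$, where $T'$ is a $\theta$-stable maximal torus. The group $(U')^\theta$ is connected. So is $(T')^\theta$, because $\theta$ permutes the simple roots and these form a basis of the character group of $T'$. Hence $(B')^\theta$ lies in the image of $K^\C$. \hfill$\square$

\end{document}
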